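\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vp}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Rmk}{Remark}
\newtheorem*{Def}{Definition}

\begin{document}

\title[A self-dual minimal space]{Hilbert space is not the only self-dual
minimal space with the hereditary approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{46B03, 46B20, 46B28, 46C15}

\maketitle

\noindent
{\bf Abstract} We construct a Banach space with a subsymmetric basis which
does not contain $\ell_2$, embeds complementably into each of its infinite
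dimensional subspaces, and is isomorphic to its dual. The distance from its
$n$-dimensional subspaces to $\ell_2^n$ can be made to grow as slowly as we
wish, so that all subspaces have the approximation property. The space has
type $2-\vp$ and cotype $2+\vp$ for every $\vp>0$, but no infinite
dimensional subspace of weak type 2 or of weak cotype 2. This answers a
question of P.~G.~Casazza.

\bigskip

\section{Introduction}\label{S:1}

A Banach space which is isomorphic to all of its infinite dimensional
subspaces is isomorphic to $\ell_2$. This was proved by W.~T.~Gowers \cite{G}
and by R.~Komorowski and N.~Tomczak-Jaegermann \cite{KT}. Two properties of
such a space are evident from the hypothesis: it is minimal, and all of its
subspaces have the approximation property. We show that these two properties
do not characterize $\ell_2$, even among spaces which are isomorphic to their
duals. In Section~\ref{S:2} we study a sequence of equivalent norms on
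$\ell_2$, and in Section~\ref{S:3} we build from them a family of spaces which
are locally close to $\ell_2$. One member of the family is shown to be
complementably minimal in Section~\ref{S:4}, and self-dual in
Section~\ref{S:5}.

An infinite dimensional Banach space $X$ is {\em minimal} if it embeds into
each of its infinite dimensional subspaces. It is {\em complementably minimal}
if the ranges of these embeddings can be chosen complemented in $X$. Besides
$c_0$ and $\ell_p$ \cite{P}, the standard examples of minimal spaces are $T^*$
\cite{CJT}, Schlumprecht's space $S$ \cite{S,AS}, its superreflexive versions
\cite{CKKM}, the duals of $S$ and of these versions, and the subspaces of all
these spaces. A space is {\em near Hilbert} if it has type $2-\vp$ and cotype
$2+\vp$ for all $\vp>0$. In the above list only $\ell_2$ is near Hilbert (see
\cite{Cu}), and to our knowledge it was open whether there is any other
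minimal near Hilbert space. If there were none, then by theorems of
V.~Ferenczi \cite{F} and W.~Cuellar Carrera \cite{Cu} every non-ergodic space
would contain $\ell_2$.

A space has the {\em hereditary approximation property} if all of its
subspaces have the approximation property. A.~Szankowski \cite{Sz} proved that
such a space is near Hilbert. The first non-Hilbertian examples, due to
W.~B.~Johnson \cite{J}, and all weak Hilbert spaces \cite{Pi} are
{\em asymptotically Hilbertian}: for some $C$ and every $n$ there is a subspace
of finite codimension all of whose $n$-dimensional subspaces are
$C$-isomorphic to $\ell_2^n$. Johnson and Szankowski \cite{JS} found examples
which are not asymptotically Hilbertian, one of them with a symmetric basis,
but these contain $\ell_2$. Their criterion is the slow growth of
$$d_n(X)=\sup\{d(E,\ell_2^n): E\subset X,\ \dim E=n\},$$
where $d$ is the Banach-Mazur distance. If $(d_n(X))$ is bounded, then $X$ is
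isomorphic to a Hilbert space. Our main result says that every unbounded rate
is compatible with minimality and self-duality.

\begin{Thm}\label{T:main}
Let $\delta_n>1$ for $n\in\N$, and $\delta_n\to\infty$. There is a reflexive
Banach space $X$ with a $1$-subsymmetric basis such that
\begin{enumerate}
\item[(a)] $d_n(X)\le\delta_n$ for all $n\in\N$,
\item[(b)] $X$ is complementably minimal,
\item[(c)] $X$ is isomorphic to $X^*$,
\item[(d)] $X$ has no subspace isomorphic to $\ell_2$.
\end{enumerate}
\end{Thm}

In his survey of the homogeneous space problem P.~G.~Casazza
\cite[Question 4.7]{C} asked whether a space whose types have supremum $p_0$
must contain an infinite dimensional subspace of weak type $p_0$. He also
raised the dual question for cotype. Positive answers for the exponent $2$
would put a weak Hilbert space inside every near Hilbert space. Both answers
are negative.

\begin{Cor}\label{C:main}
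If $(\delta_n)$ grows slowly enough, then the space $X$ of
Theorem~\ref{T:main} is near Hilbert, and every subspace of a quotient of $X$
has the approximation property. No infinite dimensional subspace of $X$ is
asymptotically Hilbertian, of weak type $2$, or of weak cotype $2$.
\end{Cor}

V.~Mascioni \cite{Ma2} (see \cite[Problem 2.11]{C}) asked whether a space all
of whose infinite dimensional subspaces are isomorphic to their duals is
isomorphic to a Hilbert space. We do not settle that problem.
Theorem~\ref{T:main} shows that it is not enough for every infinite
dimensional subspace to contain a complemented copy of the dual of the whole
space.

Our proof uses several earlier ideas. The norms of Section~\ref{S:2} come from
the distortion of $\ell_2$ by E.~Odell and Th.~Schlumprecht \cite{OS} (see
also \cite{M}). In \cite{CKKM} distorted norms were interpolated with $\ell_2$
in order to improve their convexity. N.~J.~Kalton \cite{K} showed how lattices
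near $\ell_2$ correspond to nonlinear multipliers, the centralizers. We attach
to each coordinate of a vector a {\em label}, which records how each of the
distorted norms acts at that coordinate, and we take as multiplier a function
of the label. This function is subject only to a Lipschitz condition, which
leaves enough room to obtain (b) and (c) at the same time.

We now fix the notation. Scalars are real, subspaces of Banach spaces are
closed, and $X\approx Y$ means that $X$ and $Y$ are isomorphic. The space of
finitely supported sequences is $c_{00}$, and its unit vectors are $e_i$.
Products, powers, exponentials and inequalities of sequences are understood
coordinatewise, and $\langle x,y\rangle=\sum_i x(i)y(i)$. For $E\subset\N$,
$Ex$ is the restriction of $x$ to $E$. Sets or vectors are {\em successive},
written $E_1<E_2<\dots$ or $x_1<x_2<\dots$, if each set (each support) lies to
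the left of the following ones. A {\em block sequence} is a sequence of
successive nonzero vectors. A {\em lattice norm} is a norm $\|\cdot\|$ on
$c_{00}$ for which $|x|\le|y|$ implies $\|x\|\le\|y\|$. Its dual norm is
$\|y\|^*=\sup\{\langle x,y\rangle:\|x\|\le1\}$. It is {\em spreading} if it
does not change when the coordinates of a vector are moved by a strictly
increasing map. In that case $(e_i)$ is called {\em $1$-subsymmetric}.

We use Lozanovskii's factorization \cite{Lo} in the following form. If
$\|\cdot\|$ is a lattice norm and $0\le u\in c_{00}$, then $u=zg$, where
$z,g\ge0$ have the same support as $u$ and
$\|z\|=\|g\|^*=(\sum_iu(i))^{1/2}$.

Let $f(n)=\log_2(n+1)$. The norm of Schlumprecht's space \cite{S} is the
spreading lattice norm which satisfies
\begin{equation}\label{E:S}
\|x\|_S=\max\Big\{\|x\|_\infty,\ \sup_{m\ge2}\frac{\|x\|_{[m]}}{f(m)}\Big\},
\quad\text{where}\quad
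\|x\|_{[m]}=\sup_{E_1<\dots<E_m}\sum_{i=1}^m\|E_ix\|_S .
\end{equation}
In the last supremum it is enough to consider partitions of $\N$ into $m$
intervals. We have $\|x\|_S\le\|x\|_{[m]}\le f(m)\|x\|_S$. A sum of $n$
successive vectors of dual norm one has dual norm at most $f(n)$. Moreover
(see \cite{S} and \cite[Section 2]{AS})
\begin{equation}\label{E:S2}
\Big\|\sum_{i=1}^ne_i\Big\|_S=\frac n{f(n)},\qquad
\Big\|\sum_j\|E_jx\|_S\,e_j\Big\|_S\le\|x\|_S\quad\text{if }E_1<E_2<\dots.
\end{equation}
The one deep fact about $S$ which we need is the following theorem of
Schlumprecht.

\begin{Thm}[{\cite[Theorem 2.4]{AS}}]\label{T:AS}
Let $(y_n)$ be a normalized block sequence in $S$. Suppose that there are
positive numbers $\vp_n$ with $\sum\vp_n<\infty$, and positive integers
$k_0<k_1<\dots$, such that for all $n$
\begin{equation}\label{E:AS}
\|y_n\|_{[k_{n-1}]}\le1+\vp_n\quad\text{and}\quad
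\max\supp y_n\le\vp_nf(k_n/3).
\end{equation}
Then $(y_n)$ is equivalent to the unit vector basis of $S$.
\end{Thm}

\section{The distortions of $\ell_2$ induced by $S$ are
self-similar}\label{S:2}

For $m\in\N$ and $\xi\in c_{00}$ put
$$\rho_m(\xi)=\inf\big\{(\|z\|_{[m]}\,\|g\|_S^*)^{1/2}:
\ 0\le z,g\in c_{00},\ \xi^2\le zg\big\}.$$
This is the Calder\'on product of two spreading lattice norms, and so it is a
spreading lattice norm. It increases with $m$, and
$\rho_m(e_i)=\rho_m^*(e_i)=1$. By the definition and by Lozanovskii's
factorization in $S$,
\begin{equation}\label{E:rho}
\rho_m^*(\xi)\le\|\xi\|_2\le\rho_m(\xi)\le f(m)^{1/2}\|\xi\|_2 .
\end{equation}
A {\em unit vector} will from now on be a vector $\xi\in c_{00}$ with
$\|\xi\|_2=1$. An {\em average} of successive unit vectors $\xi_1,\dots,\xi_N$
is a unit vector $(\#I)^{-1/2}\sum_{j\in I}\xi_j$, where $I$ is a nonempty
subinterval of $\{1,\dots,N\}$.

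The next theorem contains everything that we will use about $S$. The argument
for part (ii) is that of Odell and Schlumprecht \cite{OS}.

\begin{Thm}\label{T:rho}
There is a constant $A\ge2$ for which the following hold.
\begin{enumerate}
\item[(i)] If $n\le m$ and $\xi=n^{-1/2}\sum_{i=1}^ne_i$, then
$\rho_m(\xi)\le f(n)^{1/2}$ and $\rho_m^*(\xi)\le f(n)^{-1/2}$.
\item[(ii)] For $m\in\N$ and $\vp>0$ there is $N(m,\vp)\in\N$ such that any
$N\ge N(m,\vp)$ successive unit vectors have an average $\xi$ with
$\rho_m(\xi)\le1+\vp$.
\item[(iii)] Let $(\xi_j)$ be a block sequence of unit vectors with
$\lim_j\rho_m(\xi_j)=1$ for every $m$. After passing to a subsequence, the map
$Ja=\sum_ja(j)\xi_j$ satisfies
$$\rho_m(Ja)\le A\rho_m(a)\quad\text{and}\quad\rho_m^*(Ja)\le A\rho_m^*(a)$$
whenever $m\in\N$, $a\in c_{00}$ and $\supp a\subset[m,\infty)$.
\end{enumerate}
\end{Thm}

It is important that $A$ does not depend on the sequence. For this reason we
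first derive a uniform version of Theorem~\ref{T:AS}.

\begin{Lem}\label{L:uniform}
There is $C\ge1$ with the following property. Every normalized block sequence
$(z_j)$ in $S$ such that $\lim_j\|z_j\|_{[m]}=1$ for all $m$ has a subsequence
$(y_n)$ with $\|\sum_na(n)y_n\|_S\le C\|a\|_S$ for all $a\in c_{00}$.
\end{Lem}

\begin{proof}
Call a finite or infinite normalized block sequence $y_r<y_{r+1}<\dots$
{\em $r$-rapid} if $\min\supp y_r\ge r$ and (\ref{E:AS}) holds with
$\vp_n=2^{-n}$ and with some integers $r\le k_{r-1}<k_r<\dots$.

Suppose that for every $r$ some $r$-rapid sequence fails the desired
inequality with $C=r$. These sequences can be taken finite. Choose
$r_1<r_2<\dots$ so that $r_{i+1}$ exceeds all the indices, the supports and
the numbers $k_n$ which occur in the sequence belonging to $r_i$. Concatenate
the corresponding sequences, and at each junction keep the larger of the two
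numbers $k$. The result satisfies the hypothesis of Theorem~\ref{T:AS} but not
its conclusion, a contradiction.

So for some $r$ all $r$-rapid sequences satisfy the inequality with $C=r$. By
choosing $y_n$ and $k_n$ alternately we find an $r$-rapid subsequence of
$(z_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rho}]
(i) For the first inequality take $z=\frac1n\sum_{i\le n}e_i$ and
$g=\sum_{i\le n}e_i$. For the second let $\eta^2\le zg$. By the Cauchy-Schwarz
inequality and (\ref{E:S2}),
$$\langle\xi,\eta\rangle^2\le\frac1n\sum_{i\le n}z(i)\sum_{i\le n}g(i)
\le\frac{\|z\|_{[m]}\|g\|_S^*}{f(n)}.$$

(ii) Choose an integer $M\ge2$ and $\gamma>0$ with
$(1+m^2/M)^{1/2}+(\gamma f(m))^{1/2}\le1+\vp$. Then choose $d\in\N$ with
$\log f(M^d)\le\gamma d$. It suffices to treat $N=M^d$ successive unit vectors
$\xi_j$.

For an interval $I\subset[1,N]$ let $u_I=\frac1{\#I}\sum_{j\in I}\xi_j^2$. Let
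$u_I=z_Ig_I$ be its Lozanovskii factorization in $S$, and put
$\phi(I)=\sum u_I\log g_I$, the sum being taken over $\supp u_I$. If $g$ is
positive on $\supp u_I$ and $\|g\|_S^*\le1$, then by Jensen's inequality
$$\sum u_I\log g-\phi(I)\le\log\langle z_I,g\rangle\le0.$$
Taking $I=[1,N]$ and $g=f(N)^{-1}\sum_jg_{\{j\}}$ we obtain
$$\phi([1,N])\ge\frac1N\sum_{j=1}^N\phi(\{j\})-\gamma d.$$
Compare the mean values of $\phi$ on the $d+1$ levels of the $M$-adic
subdivision of $[1,N]$. We find an interval $I$, divided into $M$ equal
intervals $I_1,\dots,I_M$, with
$\phi(I)\ge\frac1M\sum_j\phi(I_j)-\gamma$.

Put $u=u_I$, $z=\frac1M\sum_jz_{I_j}$ and $v=zg_I$. Then $\sum v\le1$. On
$\supp u_{I_j}$ we have $v/u=g_I/g_{I_j}$, so $\sum u\log(v/u)\ge-\gamma$.
Jensen's inequality gives $\sum\sqrt{uv}\ge e^{-\gamma/2}$, and therefore
$$\|\sqrt u-\sqrt v\|_2^2\le2-2e^{-\gamma/2}\le\gamma.$$
A partition of $\N$ into $m$ intervals cuts at most $m-1$ of the supports of
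the $z_{I_j}$, and $\|z_{I_j}\|_{[m]}\le m$. Hence $\|z\|_{[m]}\le1+m^2/M$.
By (\ref{E:rho}),
$$\rho_m(\sqrt u)\le\rho_m(\sqrt v)+(\gamma f(m))^{1/2}
\le(1+m^2/M)^{1/2}+(\gamma f(m))^{1/2}\le1+\vp.$$
Since $\sqrt u$ is the modulus of the average over $I$, this proves (ii).

(iii) Choose integers $p_j\to\infty$ with $\rho_{p_j}(\xi_j)\to1$. Then choose
$z_j,g_j\ge0$, with the same support as $\xi_j$, such that
$$\xi_j^2\le z_jg_j,\qquad\|z_j\|_S=1,\qquad
\|z_j\|_{[p_j]}\|g_j\|_S^*\to1.$$
Both factors in the last product are at least $1$, because
$\langle z_j,g_j\rangle\ge1$. So both tend to $1$. By Lemma~\ref{L:uniform} we
may pass to a subsequence for which $\|g_j\|_S^*\le2$, $\|z_j\|_{[j]}\le2$,
and the operator $Ua=\sum_ja(j)z_j$ has norm at most $C$ on $S$.

Let $Vx=\sum_j\langle g_j,x\rangle e_j$. By (\ref{E:S2}), $V$ has norm at most
$2$ on $S$. Since $E(Vx)=V(E'x)$ with $E'=\bigcup_{j\in E}\supp g_j$, we also
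have $\|Vx\|_{[m]}\le2\|x\|_{[m]}$.

Now let $\supp a\subset[m,\infty)$, and let $E_1<\dots<E_m$ be a partition of
$\N$ into intervals. Put $H_i=\{j:\supp z_j\subset E_i\}$. Let $H$ be the set
of those $j\in\supp a$ which belong to no $H_i$. Then $\#H<m$, and so
$$\sum_{i=1}^m\|E_iUa\|_S\le C\sum_{i=1}^m\|H_ia\|_S
+\sum_{j\in H}|a(j)|\,\|z_j\|_{[m]}\le(C+2)\|a\|_{[m]}.$$
Thus $\|Ua\|_{[m]}\le(C+2)\|a\|_{[m]}$ for all such $a$.

Put $A=(2C+4)^{1/2}$. If $a^2\le zg$, where $z$ and $g$ are supported on
$\supp a$, then $(Ja)^2\le(Uz)(V^*g)$. This gives $\rho_m(Ja)\le A\rho_m(a)$.
If $\eta\in c_{00}$ and $\eta^2\le zg$, then by the Cauchy-Schwarz inequality
$$\langle\xi_j,\eta\rangle^2\le\langle g_j,z\rangle\langle z_j,g\rangle
\quad\text{for all }j,$$
that is, $(J^*\eta)^2\le(Vz)(U^*g)$. Hence $\rho_m(J^*\eta)\le A\rho_m(\eta)$,
and the second inequality follows by duality.
\end{proof}

\section{The spaces $X_F$ are locally close to Hilbert space}\label{S:3}

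Put $\omega_k=128k^3$, $\Omega_0=0$ and $\Omega_k=\omega_1+\dots+\omega_k$.

\begin{Def}
A function $F:c_{00}\to\R$ is {\em admissible} if $F(0)=0$ and
$$|F(\sigma)-F(\sigma')|\le\sum_k\omega_k\min\{1,|\sigma_k-\sigma'_k|\}
\quad\text{for all }\sigma=(\sigma_k),\ \sigma'=(\sigma_k')\in c_{00}.$$
\end{Def}

We will associate a space $X_F$ with each admissible $F$. Let $(\delta_n)$ be
as in Theorem~\ref{T:main}. We may assume that $\delta_n\le\log(n+2)$. Then
$\delta=\min_n\delta_n$ lies in $(1,2)$. Choose integers $1=q_0<q_1<\dots$
such that
\begin{equation}\label{E:q}
\delta_n\ge\delta e^{2\Omega_k}\quad\text{whenever }n\ge q_k.
\end{equation}
Put $m_0=N_0=1$. If $m_{k-1}$ and $N_{k-1}$ have been chosen, let
\begin{equation}\label{E:B}
B_k=2A\,k\,m_{k-1}N_{k-1}e^{4\Omega_k}.
\end{equation}
Next take an integer $m_k>m_{k-1}$ so large that the numbers
$L_k=\frac12\log f(m_k)$ and $\vp_k=\omega_k/L_k$ satisfy
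$(2B_k^3q_k)^{\vp_k}\le\delta^{2^{-k}/3}$. Finally let
$N_k=\max\{N_{k-1},N(m_k,1/k)\}$. These choices give
\begin{equation}\label{E:kappa}
\sum_k\vp_k\le\frac13\quad\text{and}\quad
\kappa\prod_kq_k^{\vp_k}\le\delta^{1/3},\quad\text{where}\quad
\kappa=\prod_k(2B_k^3)^{\vp_k}.
\end{equation}

A {\em labelling} is a map $t:\N\to c_{00}$, and $t(i)=(t_k(i))_k$ is the
{\em label} of $i$. Thus each $t_k$ is a real sequence, and so is
$F(t)=(F(t(i)))_i$. For $\xi\in c_{00}$ define
$$c_k(\xi,t)=\max\big\{\rho_{m_k}(\xi e^{-L_kt_k}),\
\rho_{m_k}^*(\xi e^{L_kt_k})\big\}.$$
For fixed $t$ this is a lattice norm in $\xi$. If $t_k=0$, then
$c_k(\xi,t)=\rho_{m_k}(\xi)$ by (\ref{E:rho}). Only the labels on $\supp\xi$
matter, so labellings of disjointly supported vectors can always be merged
into one. Let
$$\cD=\{(\eta,s):\ \|\eta\|_2\le1\text{ and }c_k(\eta,s)\le B_k
\text{ for all }k\}.$$
For admissible $F$ and $x\in c_{00}$ put
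$$\|x\|_F=\sup_{(\eta,s)\in\cD}\big\langle|x|,|\eta|e^{F(s)}\big\rangle .$$
This section is devoted to the following result.

\begin{Thm}\label{T:XF}
Let $F$ be admissible. Then $\|\cdot\|_F$ is a spreading lattice norm, and
\begin{equation}\label{E:dual}
\|y\|_F^*\le\|y\|_{-F}\le\kappa\|y\|_F^*\quad\text{for }y\in c_{00}.
\end{equation}
The completion $X_F$ of $(c_{00},\|\cdot\|_F)$ satisfies
$d_n(X_F)\le\delta_n$ for all $n$. It is reflexive and near Hilbert, and
$X_F^*\approx X_{-F}$.
\end{Thm}

We need two lemmas. The first provides every vector with a labelling. The
second shows that the norm can be computed from any labelling for which the
numbers $c_k$ are not too large.

\begin{Lem}\label{L:label}
Let $F$ be admissible, $K\ge0$ and $x\in c_{00}$. There is a labelling $t$,
with $t_k(i)=0$ whenever $k\le K$ or $k>i$, such that $\xi=xe^{F(t)}$
satisfies
$$c_k(\xi,t)\le ke^{2\Omega_k}\|\xi\|_2\quad\text{for all }k>K.$$
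\end{Lem}

\begin{proof}
Put $t_k=0$ for $k\le K$ and for $k>\max\supp x$. We define the remaining
$t_k$ by downward induction. Let $t^{>k}$ be the labelling obtained from $t$
by replacing $t_1,\dots,t_k$ with $0$. When $t_k$ is to be chosen, the vector
$\xi^k=xe^{F(t^{>k})}$ is already known.

Let $\zeta$ be the restriction of $\xi^k$ to $[k,\infty)$, and let
$\zeta^2=zg$ be the Lozanovskii factorization for the norm $\rho_{m_k}$.
Define $t_k$ on $\supp\zeta$ by $z=|\zeta|e^{-L_kt_k}$, and put $t_k=0$
elsewhere. Then $g=|\zeta|e^{L_kt_k}$, so $c_k(\zeta,t)=\|\zeta\|_2$ and
$$c_k(\xi^k,t)\le\|\zeta\|_2+\sum_{i<k}|\xi^k(i)|\le k\|\xi^k\|_2.$$
This inequality also holds for $k>\max\supp x$, where $\zeta=0$. Finally,
$|F(t)-F(t^{>k})|\le\Omega_k$. Hence
$e^{-\Omega_k}|\xi^k|\le|\xi|\le e^{\Omega_k}|\xi^k|$, and the lemma follows.
\end{proof}

\begin{Lem}\label{L:holder}
Let $K\ge0$ and $\vp=\sum_{k>K}\vp_k$. Let $F$ be an admissible function which
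does not depend on the first $K$ variables. If $c_k(\xi,t)\le B_k^2$ for all
$k$, then
$$\|\xi e^{-F(t)}\|_F\le\kappa\|\xi\|_2^{1-\vp}.$$
\end{Lem}

\begin{proof}
Let $(\eta,s)\in\cD$. For every $k$,
$$\sum|\xi\eta|e^{L_k|s_k-t_k|}\le
\big\langle|\xi|e^{-L_kt_k},|\eta|e^{L_ks_k}\big\rangle+
\big\langle|\eta|e^{-L_ks_k},|\xi|e^{L_kt_k}\big\rangle\le2B_k^3.$$
Since $F(s)-F(t)\le\sum_{k>K}\vp_kL_k|s_k-t_k|$, H\"older's inequality yields
$$\sum|\xi\eta|e^{F(s)-F(t)}\le
\Big(\sum|\xi\eta|\Big)^{1-\vp}\prod_{k>K}(2B_k^3)^{\vp_k}
\le\kappa\|\xi\|_2^{1-\vp}.$$
Now take the supremum over $(\eta,s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:XF}]
We have
\begin{equation}\label{E:norm}
\|\xi\|_2\le\|\xi e^{-F(t)}\|_F\le\kappa\|\xi\|_2
\quad\text{if }c_k(\xi,t)\le B_k\|\xi\|_2\text{ for all }k.
\end{equation}
Indeed, we may assume that $\|\xi\|_2=1$. Then $(\xi,t)\in\cD$, which gives
the left inequality, and the right one is Lemma~\ref{L:holder} with $K=0$. By
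Lemma~\ref{L:label} every $x\in c_{00}$ is of the form $\xi e^{-F(t)}$ with
$(\xi,t)$ as in (\ref{E:norm}). So $\|\cdot\|_F$ is finite and is a lattice
norm. It is spreading, because a pair stays in $\cD$ when it is restricted to
a set, and when its coordinates are moved, together with their labels, in an
order preserving way.

If $(\eta,s)\in\cD$, then $\|\eta e^{-F(s)}\|_F\le\kappa$ by
Lemma~\ref{L:holder}. This gives the right inequality in (\ref{E:dual}). For
the left one let $xy\ne0$, and let $\eta$ be the unit vector which is a
positive multiple of $|xy|^{1/2}$. Lemma~\ref{L:label}, applied to the zero
function, gives $s$ with $(\eta,s)\in\cD$. By the Cauchy-Schwarz inequality
$$\sum|xy|=\big\langle|xy|^{1/2},\eta\big\rangle^2\le
\big\langle|x|,\eta e^{F(s)}\big\rangle
\big\langle|y|,\eta e^{-F(s)}\big\rangle\le\|x\|_F\|y\|_{-F}.$$

To estimate $d_n(X_F)$ it is enough, by density, to consider an
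$n$-dimensional subspace $E$ of $c_{00}$. Let $q_K\le n<q_{K+1}$ and
$\vp=\sum_{k>K}\vp_k$. The function
$G(\sigma)=F(\sum_{k>K}\sigma_ke_k)$ is admissible and $|F-G|\le\Omega_K$.
Hence
\begin{equation}\label{E:FG}
e^{-\Omega_K}\|\cdot\|_G\le\|\cdot\|_F\le e^{\Omega_K}\|\cdot\|_G.
\end{equation}
Let $x_1,\dots,x_n$ be an Auerbach basis of $(E,\|\cdot\|_G)$, and put
$x=\sum_j|x_j|$. Then $\|x\|_G\le n$. By Lemma~\ref{L:label} and
(\ref{E:norm}) there is a labelling $t$ with $c_k(xe^{G(t)},t)\le nB_k$ for
all $k$.

Let $y\in E$ with $\|y\|_G=1$, and put $\zeta=ye^{G(t)}$. Since $|y|\le x$,
Lemma~\ref{L:holder} applies to $(\zeta/n,t)$, both for $G$ and for $-G$.
With $b=\kappa n^\vp$, and using (\ref{E:dual}), we get
$$1=\|y\|_G\le b\|\zeta\|_2^{1-\vp}\quad\text{and}\quad
\|\zeta\|_2^2=\langle y,\zeta e^{G(t)}\rangle\le\|\zeta e^{G(t)}\|_{-G}
\le b\|\zeta\|_2^{1-\vp}.$$
Thus $b^{-2}\le\|\zeta\|_2\le b$. The map $y\mapsto ye^{G(t)}$ is linear, so
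$(E,\|\cdot\|_G)$ is $b^3$-isomorphic to $\ell_2^n$. As $n\le q_k$ for $k>K$,
(\ref{E:kappa}) shows that $b^3\le\delta$. Now (\ref{E:FG}) and (\ref{E:q})
give $d_n(X_F)\le\delta e^{2\Omega_K}\le\delta_n$.

Since $\delta_n\le\log(n+2)$, the space $X_F$ does not contain the spaces
$\ell_p^n$ uniformly for any $p\in[1,\infty]$ other than $2$. By the
Maurey-Pisier theorem \cite{MP} it is near Hilbert, and by James' theorem on
unconditional bases \cite[Theorem 1.c.12]{LT1} it is reflexive. So $c_{00}$ is
dense in $X_F^*$, and (\ref{E:dual}) gives $X_F^*\approx X_{-F}$.
\end{proof}

\section{The space $X$ is complementably minimal}\label{S:4}

We now choose the function $F$. Put $r_k=8k$ and define $\psi_k:\R\to\R$ by
$$\psi_k(\theta)=\min\{r_k,(2r_k-r_k^2|\theta|)^+\}\ \text{ for }
|\theta|\le\tfrac14,\qquad\psi_k(\theta+\tfrac12)=-\psi_k(\theta).$$
This function has period $1$, is bounded by $r_k$ and is $r_k^2$-Lipschitz.
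Moreover
\begin{equation}\label{E:psi}
\psi_k(\theta)=r_k\ \text{ if }\dist(\theta,\Z)\le\frac1{r_k},\qquad
\psi_k(\theta)\le0\ \text{ if }\dist(\theta,\Z)\ge\frac2{r_k}.
\end{equation}
For $\sigma\in c_{00}$ let $\theta_k(\sigma)=\sum_{l\ge k}\sigma_l$. We call
$\theta(\sigma)=\theta_1(\sigma)$ the {\em phase} of $\sigma$. For the rest of
the paper
$$F(\sigma)=\sum_k\big[\psi_k(\theta_k(\sigma))
-\psi_k(\theta_{k+1}(\sigma))\big].$$
Only finitely many terms are nonzero. A change of $\sigma_l$ by $h$ affects
only the terms with $k\le l$, and each of them by at most
$2r_k^2\min\{1,|h|\}$. Since $2\sum_{k\le l}r_k^2\le\omega_l$, the function
$F$ is admissible. We put $X=X_F$.

\begin{Thm}\label{T:min}
The space $X$ is complementably minimal.
\end{Thm}

The choice of $F$ is explained by the following identity. If
$\supp\sigma\subset[1,j]$ and $\supp\nu\subset(j,\infty)$, then
\begin{equation}\label{E:section}
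F(\sigma+\nu)-F(\nu)=\sum_{k\le j}\big[\psi_k(\theta_k(\sigma)+\theta(\nu))
-\psi_k(\theta_{k+1}(\sigma)+\theta(\nu))\big].
\end{equation}
So the tail of a label acts on its head only through its phase. In particular,
\begin{align}
|F(\sigma+\nu)-F(\nu)-F(\sigma)|&\le\omega_j\dist(\theta(\nu),\Z),
\label{E:plus}\\
F(\sigma+\nu)-F(\nu)&=-F(\sigma)\quad\text{if }\theta(\nu)=\tfrac12.
\label{E:minus}
\end{align}
Blocks of phase $0$ will therefore reproduce $X$, and blocks of phase
$\frac12$ will reproduce $X^*$.

\begin{Def}
Let $G$ be admissible. A sequence $(\xi_j,t^j)_{j\in\N}$ in $\cD$ is a
{\em $G$-sequence} if $(\xi_j)$ is a block sequence of unit vectors and
\begin{enumerate}
\item[(G1)] $\lim_j\rho_m(\xi_j)=1$ for every $m$,
\item[(G2)] $t^j_k=0$ for $k\le j$,
\item[(G3)] $|F(\sigma+t^j(i))-F(t^j(i))-G(\sigma)|\le1$ whenever
$i\in\supp\xi_j$ and $\supp\sigma\subset[1,j]$.
\end{enumerate}
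\end{Def}

A subsequence of a $G$-sequence is again a $G$-sequence. Theorem~\ref{T:min}
is a consequence of two propositions, which are proved after it.

\begin{Prop}\label{P:copy}
If $(\xi_j,t^j)$ is a $G$-sequence, then a subsequence of
$x_j=\xi_je^{-F(t^j)}$ is equivalent to the basis $(e_j)$ of $X_G$ and spans a
complemented subspace of $X$.
\end{Prop}

\begin{Prop}\label{P:exist}
Let $Y$ be the linear span of a block sequence. There is an $F$-sequence
$(\xi_j,t^j)$ and a block sequence $(y_j)$ in $Y$ such that
$\|y_j-\xi_je^{-F(t^j)}\|_F\to0$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{T:min}]
Let $Z$ be an infinite dimensional subspace of $X$. By a gliding hump argument
there is an automorphism of $X$, a small nuclear perturbation of the identity,
which maps some block sequence into $Z$. So we may assume that $Z$ is the
closure of the span $Y$ of a block sequence.

By the two propositions there are a sequence $(x_j)$ which is equivalent to
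the basis of $X$ and has complemented span, and a block sequence $(y_j)$ in
$Y$, with $\|x_j-y_j\|_F\to0$. As the basis is subsymmetric, all subsequences
of $(x_j)$ are uniformly equivalent to it, and their spans are uniformly
complemented. By the principle of small perturbations
\cite[Proposition 1.a.9]{LT1}, a subsequence of $(y_j)$ is equivalent to the
basis of $X$ and spans a complemented subspace.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:copy}]
Pass to the subsequence given by Theorem~\ref{T:rho}(iii), and then keep only
its terms with the numbers $m_1,m_2,\dots$. Since the norms $\rho_m$ are
spreading, the two inequalities of Theorem~\ref{T:rho}(iii) now hold for
$m=m_k$ whenever $\supp a\subset[k,\infty)$.

Let $a\in c_{00}$ with $\|a\|_G\le1$. By Lemma~\ref{L:label} and
(\ref{E:norm}) we can write $a=\eta e^{-G(s)}$, where $(\eta,s)\in\cD$ and
$\supp s(j)\subset[1,j]$ for all $j$. Put
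$$\xi=\sum_j\eta(j)\xi_j,\qquad t(i)=s(j)+t^j(i)\quad\text{for }
i\in\supp\xi_j.$$
Then $\|\xi\|_2\le1$. Fix $k$. If $j<k$, then $t_k=t_k^j$ on $\supp\xi_j$. If
$j\ge k$, then by (G2) $t_k$ has the constant value $s_k(j)$ on $\supp\xi_j$.
We use the triangle inequality for the first $k-1$ blocks and
Theorem~\ref{T:rho}(iii) for the others. This gives
$$c_k(\xi,t)\le\sum_{j<k}c_k(\xi_j,t^j)+A\,c_k(\eta,s)\le(k+A)B_k\le B_k^2.$$
By (G3) we have $|\sum_ja(j)x_j|\le e\,|\xi|e^{-F(t)}$. So
Lemma~\ref{L:holder} shows that $Ta=\sum_ja(j)x_j$ defines an operator
$T:X_G\to X_F$ of norm at most $e\kappa$.

Condition (G3) does not change when $F$ and $G$ are replaced by $-F$ and $-G$.
Hence the same argument applies to $x_j^*=\xi_je^{F(t^j)}$, and
$$\Big\|\sum_ja(j)x_j^*\Big\|_{-F}\le e\kappa\|a\|_{-G}
\quad\text{for }a\in c_{00}.$$
By (\ref{E:dual}), $Qx=\sum_j\langle x,x_j^*\rangle e_j$ defines a bounded
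operator $Q:X_F\to X_G$. The sequences $(x_j)$ and $(x_j^*)$ are biorthogonal,
so $QT$ is the identity of $X_G$. Thus $T$ is an isomorphic embedding and $TQ$
is a projection onto its range.
\end{proof}

The construction of $G$-sequences uses two operations. The first is averaging,
which makes $0$ an acceptable value for the first entries of a label.

\begin{Lem}\label{L:average}
Let $K\ge1$, let $\xi_1<\dots<\xi_{N_K}$ be unit vectors, and let $t$ be a
labelling with $t_k=0$ for $k\le K$. Some average $\xi$ of these vectors
satisfies $\rho_{m_K}(\xi)\le1+1/K$ and
$$c_k(\xi,t)\le2\ \text{ for }k\le K,\qquad
c_k(\xi,t)\le N_{k-1}^{1/2}\max_jc_k(\xi_j,t)\ \text{ for }k>K.$$
\end{Lem}

\begin{proof}
Take the average given by Theorem~\ref{T:rho}(ii) and the choice of $N_K$. For
$k\le K$ we have $c_k(\xi,t)=\rho_{m_k}(\xi)\le\rho_{m_K}(\xi)$. For $k>K$ use
the triangle inequality and $N_K\le N_{k-1}$.
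\end{proof}

The second operation gives a prescribed value to one entry of the label. As
$n$ runs from $1$ to $m_l$, the number $\frac12\log f(n)$ increases from $0$
to $L_l$ in steps smaller than $1$. So by Theorem~\ref{T:rho}(i), for every
$l\in\N$ and $\tau\in[0,1]$ there is $n=n(l,\tau)\le m_l$ such that
\begin{equation}\label{E:flat}
e^{-L_l\tau}\rho_{m_l}(a)\le e\quad\text{and}\quad
e^{L_l\tau}\rho_{m_l}^*(a)\le e,\qquad\text{where }a=n^{-1/2}\sum_{i=1}^ne_i.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:exist}]
Call $(\xi,t)$ a {\em $Y$-pair} if $\xi$ is a unit vector and
$\xi e^{-F(t)}\in Y$. An average of successive $Y$-pairs, with the merged
labelling, is a $Y$-pair. Each step below can be carried out in any tail of
the given block sequence. So the pairs which we construct can be supported as
far to the right as we wish. Put $D_k=kN_{k-1}^{1/2}e^{2\Omega_k}$.

\smallskip\noindent{\bf Step 1.} Let $K\ge1$. Apply Lemma~\ref{L:label} to
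$N_K$ successive nonzero vectors of $Y$, normalize, and use
Lemma~\ref{L:average}. We obtain a $Y$-pair $(\xi,t)$ with
\begin{equation}\label{E:step1}
t_k=0\text{ for }k\le K,\qquad\rho_{m_K}(\xi)\le1+\frac1K,\qquad
c_k(\xi,t)\le D_k\text{ for all }k.
\end{equation}

\smallskip\noindent{\bf Step 2.} So far we have no control over the phases.
Fix $l\ge2$ and put $\gamma_l=r_le^{-2r_l}$. For a labelling $t$ let
$$\Lambda_t=\{i:\dist(\theta(t(i)),\Z)>2/r_l\}.$$
We claim that there is a $Y$-pair $(\xi,t)$ with $t_k=0$ for $k<l$, such that
\begin{equation}\label{E:step2}
\|\Lambda_t\xi\|_2^2\le\gamma_l\quad\text{and}\quad
c_k(\xi,t)\le A\,m_{k-1}e^{2\Omega_k}D_k\ \text{ for }k\ge l.
\end{equation}

Take successive $Y$-pairs $(\xi_j,s)$, $j\in\N$, with merged labelling $s$,
where the $j$-th pair satisfies (\ref{E:step1}) with $K=l+j$. Give each
$i\in\supp\xi_j$ the weight
$$w(i)=\xi_j(i)^2e^{-2\psi_l(\theta(s(i)))},$$
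and let $W_j$ be the total weight of $\supp\xi_j$. As $\tau$ runs through
$\{1/r_l,2/r_l,\dots,1\}$, the $r_l$ sets
$$\{i\in\supp\xi_j:\dist(\tau+\theta(s(i)),\Z)\le1/r_l\}$$
cover $\supp\xi_j$. So one of them has weight at least $W_j/r_l$. After
passing to a subsequence, the same $\tau$ works for all $j$. Now apply
Theorem~\ref{T:rho}(iii) and discard the first $m_l$ terms. We may then assume
that its two inequalities hold for $m=m_l$ and all $a\in c_{00}$.

Let $n=n(l,\tau)$ and put
$$\zeta=n^{-1/2}\sum_{j=1}^n\xi_j,\qquad t(i)=\tau e_l+s(i).$$
By (\ref{E:flat}) we have $c_l(\zeta,t)\le eA$. For $k>l$ the triangle
inequality gives $c_k(\zeta,t)\le m_l^{1/2}D_k$. In both cases
\begin{equation}\label{E:zeta}
c_k(\zeta,t)\le A\,m_{k-1}D_k\qquad(k\ge l).
\end{equation}
Let $\xi$ be the unit vector which is a positive multiple of
$\zeta e^{F(t)-F(s)}$. Then $\xi e^{-F(t)}$ is a multiple of
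$\zeta e^{-F(s)}\in Y$, so $(\xi,t)$ is a $Y$-pair. Since
$|F(t)-F(s)|\le\omega_l$, we have $|\xi|\le e^{2\omega_l}|\zeta|$. Together
with (\ref{E:zeta}) this gives the second inequality in (\ref{E:step2}).

By (\ref{E:section}), on $\supp\zeta$ we have
$$F(t(i))-F(s(i))=\psi_l(\theta(t(i)))-\psi_l(\theta(s(i))),\qquad
\theta(t(i))=\tau+\theta(s(i)).$$
Hence $\xi(i)^2=\beta\,w(i)e^{2\psi_l(\theta(t(i)))}$ there, with a constant
$\beta>0$. Let $j\le n$. By (\ref{E:psi}) and the choice of $\tau$, the sum of
$\xi(i)^2$ over $\supp\xi_j$ is at least $\beta e^{2r_l}W_j/r_l$, while the
sum over $\Lambda_t\cap\supp\xi_j$ is at most $\beta W_j$. Adding over $j$ we
obtain the first inequality in (\ref{E:step2}).

\smallskip\noindent{\bf Step 3.} Apply Lemma~\ref{L:average}, with $K=l-1$, to
$N_{l-1}$ successive pairs from Step 2. In view of (\ref{E:B}) we get a
$Y$-pair $(\xi,t)$ with $t_k=0$ for $k<l$ and
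$$\rho_{m_{l-1}}(\xi)\le1+\frac1{l-1},\qquad
\|\Lambda_t\xi\|_2^2\le\gamma_l,\qquad
c_k(\xi,t)\le\frac{B_k}2\ \text{ for all }k.$$
Let $\alpha=\|\xi-\Lambda_t\xi\|_2$, so that
$\alpha\ge(1-\gamma_l)^{1/2}\ge\frac12$. Put
$$\xi'=\alpha^{-1}(\xi-\Lambda_t\xi)\quad\text{and}\quad
y=\alpha^{-1}\xi e^{-F(t)}\in Y.$$
Then $\xi'$ is a unit vector and $(\xi',t)\in\cD$. All labels on $\supp\xi'$
have their phase within $2/r_l$ of $\Z$. Using Lemma~\ref{L:holder} for
$(\Lambda_t\xi,t)$, we also have
\begin{equation}\label{E:step3}
\rho_{m_{l-1}}(\xi')\le\frac{1+1/(l-1)}{(1-\gamma_l)^{1/2}},\qquad
\|y-\xi'e^{-F(t)}\|_F\le2\kappa\gamma_l^{1/4}.
\end{equation}

Finally choose $l_j>j$ with $2\omega_j\le r_{l_j}$. Let $(\xi_j,t^j)$ and
$y_j$ be the pair $(\xi',t)$ and the vector $y$ which are obtained for
$l=l_j$, chosen so that $y_1<y_2<\dots$. Then (G2) holds, and (G3) with $G=F$
follows from (\ref{E:plus}). Since $\gamma_l\to0$, (\ref{E:step3}) gives (G1)
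and $\|y_j-\xi_je^{-F(t^j)}\|_F\to0$.
\end{proof}

\section{The space $X$ is isomorphic to its dual}\label{S:5}

Together with Theorems \ref{T:XF} and \ref{T:min}, the next result completes
the proof of Theorem~\ref{T:main}.

\begin{Thm}\label{T:dual}
The space $X$ is isomorphic to $X^*$ and does not contain $\ell_2$.
\end{Thm}

Here we are free to choose the blocks, and blocks with constant coefficients
suffice.

\begin{Lem}\label{L:half}
There is a $(-F)$-sequence. Moreover, for every $l\ge2$ there is $p_l\in\N$
with
\begin{equation}\label{E:fund}
\Big\|\sum_{i=1}^{p_l}e_i\Big\|_F\le\kappa e^{-2r_l}p_l^{1/2}
\quad\text{and}\quad
\Big\|\sum_{i=1}^{p_l}e_i\Big\|_{-F}\ge e^{2r_l}p_l^{1/2}.
\end{equation}
\end{Lem}

\begin{proof}
Let $l\ge2$ and $n=n(l,\frac12)$. Let $a$ be the vector in (\ref{E:flat}), and
let $t$ be the constant labelling $t(i)=\frac12e_l$. Then $c_l(a,t)\le e$, and
for $k>l$ we have $c_k(a,t)=\rho_{m_k}(a)\le n^{1/2}\le m_{k-1}$. Apply
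Lemma~\ref{L:average}, with $K=l-1$, to $N_{l-1}$ successive translates of
$a$. We obtain a unit vector $\xi$ with $(\xi,t)\in\cD$ and
$\rho_{m_{l-1}}(\xi)\le1+1/(l-1)$. By (\ref{E:minus}), successive pairs of
this kind, the $j$-th of them with $l=j+1$, form a $(-F)$-sequence.

The nonzero coordinates of $\xi$ are all equal. Let $p_l$ be their number.
Since $F(\frac12e_l)=\psi_l(\frac12)-\psi_l(0)=-2r_l$, the inequalities
(\ref{E:fund}) follow from (\ref{E:norm}), applied to $F$ and to $-F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dual}]
By Lemma~\ref{L:half} and Proposition~\ref{P:copy}, $X$ has a complemented
subspace isomorphic to $X_{-F}\approx X^*$. Write $X\approx X^*\oplus W$. By
reflexivity $X^*\approx X\oplus W^*$. Both $X$ and $X^*$ have subsymmetric
bases, so they are isomorphic to their squares. Pe{\l}czy\'nski's
decomposition argument \cite{P} now gives
$$X\approx X^*\oplus X^*\oplus W\approx X^*\oplus X
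\approx X\oplus X\oplus W^*\approx X^*.$$

A seminormalized unconditional basis of a Hilbert space is equivalent to an
orthonormal one. So (\ref{E:fund}) shows that $X$ is not isomorphic to a
Hilbert space. Since $X$ is minimal, it cannot contain $\ell_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
The space $X$ is near Hilbert by Theorem~\ref{T:XF}. By the main theorem of
\cite{JS} there is a sequence $\lambda_n\to\infty$ such that a Banach space
$Z$ has the approximation property whenever $d_n(Z)\le\lambda_n$ for all large
$n$.

Let $E$ be an $n$-dimensional subspace of a quotient of $X$. Its unit sphere
has a $\frac12$-net with at most $5^n$ points. Lifting these points to the
unit ball of $X$, we see that $E$ is $2$-isomorphic to a quotient of a
subspace of $X$ of dimension at most $5^n$. Thus
$d(E,\ell_2^n)\le2\delta_{5^n}$. If $2\delta_{5^n}\le\lambda_n$ for all large
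$n$, then every subspace of a quotient of $X$ has the approximation property.

The three remaining properties pass to subspaces. So by minimality it is
enough to show that $X$ itself has none of them. The basis of $X$ is weakly
null, and hence its terms approach any given subspace of finite codimension.
If $X$ were asymptotically Hilbertian, then by subsymmetry the spans of
$e_1,\dots,e_n$ would be uniformly isomorphic to $\ell_2^n$. This contradicts
Theorem~\ref{T:dual}.

Finally we use three facts from \cite{Pi}. The dual of a space of weak type
$2$ has weak cotype $2$. The dual of a space of weak cotype $2$ and of
nontrivial type has weak type $2$. A space which has both weak type $2$ and
weak cotype $2$ is asymptotically Hilbertian (a theorem of Johnson). Since
$X\approx X^*$ and $X$ has nontrivial type, either of the two properties would
imply the other. Then $X$ would be asymptotically Hilbertian, which we have
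excluded.
\end{proof}

\begin{Rmk}
Casazza's question also has a negative answer for the exponents $r$ with
$1<r<\infty$, $r\ne2$. Being near Hilbert, the lattice $X$ is $p$-convex and
$q$-concave whenever $1\le p<2<q$ \cite[Section 1.f]{LT2}. Therefore
$x\mapsto\|\,|x|^{r/2}\|_F^{2/r}$ is equivalent to a lattice norm which is
$p$-convex and $q$-concave whenever $1\le p<r<q$. The completion $Z_r$ has
every type below $\min\{r,2\}$ and every cotype above $\max\{r,2\}$.

By the proofs of Theorems \ref{T:min} and \ref{T:dual}, the span of any block
sequence in $X$ contains block sequences equivalent to the bases of $X_F$ and
of $X_{-F}$. So by (\ref{E:fund}) every infinite dimensional subspace of $Z_r$
contains normalized unconditional sequences $(y_i)$ and $(y_i')$ with
$$\liminf_nn^{-1/r}\Big\|\sum_{i\le n}y_i\Big\|=0\quad\text{and}\quad
\limsup_nn^{-1/r}\Big\|\sum_{i\le n}y_i'\Big\|=\infty.$$
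Weak type $r$, for $r<2$, and weak cotype $r$, for $r>2$, are equivalent to
the corresponding type and cotype inequalities for vectors of equal norm
\cite{Ma1}. Hence no infinite dimensional subspace of $Z_r$ has weak type $r$
if $r<2$, and none has weak cotype $r$ if $r>2$.
\end{Rmk}

\begin{thebibliography}{CKKM}

\bibitem[AS]{AS} G.~Androulakis and Th.~Schlumprecht, {\em The Banach space
$S$ is complementably minimal and subsequentially prime}, Studia Math.
{\bf 156} (2003), 227--242.

\bibitem[C]{C} P.~G.~Casazza, {\em Some questions arising from the homogeneous
Banach space problem}, Contemp. Math. {\bf 144} (1993), 35--52;
arXiv:math/9205207.

\bibitem[CJT]{CJT} P.~G.~Casazza, W.~B.~Johnson and L.~Tzafriri, {\em On
Tsirelson's space}, Israel J. Math. {\bf 47} (1984), 81--98.

\bibitem[CKKM]{CKKM} P.~G.~Casazza, N.~J.~Kalton, D.~Kutzarova and
M.~Masty{\l}o, {\em Complex interpolation and complementably minimal spaces},
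Lecture Notes in Pure and Appl. Math. {\bf 175}, Dekker, 1996, 135--143.

\bibitem[Cu]{Cu} W.~Cuellar Carrera, {\em Non-ergodic Banach spaces are near
Hilbert}, Trans. Amer. Math. Soc. {\bf 370} (2018), 8691--8707.

\bibitem[F]{F} V.~Ferenczi, {\em Minimal subspaces and isomorphically
homogeneous sequences in a Banach space}, Israel J. Math. {\bf 156} (2006),
125--140.

\bibitem[G]{G} W.~T.~Gowers, {\em An infinite Ramsey theorem and some
Banach-space dichotomies}, Ann. of Math. {\bf 156} (2002), 797--833.

\bibitem[J]{J} W.~B.~Johnson, {\em Banach spaces all of whose subspaces have
the approximation property}, Special Topics of Applied Mathematics,
North-Holland, 1980, 15--26.

\bibitem[JS]{JS} W.~B.~Johnson and A.~Szankowski, {\em Hereditary
approximation property}, Ann. of Math. {\bf 176} (2012), 1987--2001.

\bibitem[K]{K} N.~J.~Kalton, {\em Differentials of complex interpolation
processes for K\"othe function spaces}, Trans. Amer. Math. Soc. {\bf 333}
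(1992), 479--529.

\bibitem[KT]{KT} R.~Komorowski and N.~Tomczak-Jaegermann, {\em Banach spaces
without local unconditional structure}, Israel J. Math. {\bf 89} (1995),
205--226; erratum, {\bf 105} (1998), 85--92.

\bibitem[LT1]{LT1} J.~Lindenstrauss and L.~Tzafriri, {\em Classical Banach
Spaces I}, Springer, 1977.

\bibitem[LT2]{LT2} J.~Lindenstrauss and L.~Tzafriri, {\em Classical Banach
Spaces II}, Springer, 1979.

\bibitem[Lo]{Lo} G.~Ya.~Lozanovskii, {\em On some Banach lattices}, Siberian
Math. J. {\bf 10} (1969), 419--431.

\bibitem[Ma1]{Ma1} V.~Mascioni, {\em On weak cotype and weak type in Banach
spaces}, Note Mat. {\bf 8} (1988), 67--110.

\bibitem[Ma2]{Ma2} V.~Mascioni, {\em On Banach spaces isomorphic to their
duals}, Houston J. Math. {\bf 19} (1993), 27--38.

\bibitem[M]{M} B.~Maurey, {\em A remark about distortion}, Oper. Theory Adv.
Appl. {\bf 77} (1995), 131--142.

\bibitem[MP]{MP} B.~Maurey and G.~Pisier, {\em S\'eries de variables
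al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques
des espaces de Banach}, Studia Math. {\bf 58} (1976), 45--90.

\bibitem[OS]{OS} E.~Odell and Th.~Schlumprecht, {\em The distortion problem},
Acta Math. {\bf 173} (1994), 259--281.

\bibitem[P]{P} A.~Pe{\l}czy\'nski, {\em Projections in certain Banach spaces},
Studia Math. {\bf 19} (1960), 209--228.

\bibitem[Pi]{Pi} G.~Pisier, {\em The Volume of Convex Bodies and Banach Space
Geometry}, Cambridge University Press, 1989.

\bibitem[S]{S} Th.~Schlumprecht, {\em An arbitrarily distortable Banach
space}, Israel J. Math. {\bf 76} (1991), 81--95.

\bibitem[Sz]{Sz} A.~Szankowski, {\em Subspaces without the approximation
property}, Israel J. Math. {\bf 30} (1978), 123--129.

\end{thebibliography}

\end{document}
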